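\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newcommand{\cC}{\mathcal C}\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\un}{\mathbf 1}\newcommand{\e}{\varepsilon}
\newcommand{\bx}{{\overline x}}\newcommand{\bz}{{\overline z}}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}

\begin{document}
\title{\bf Cofree coalgebras over operads\\ and the length of Anel's recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Anel's recursion, continued transfinitely, computes the cofree coalgebra over every colored operad in every locally presentable closed symmetric monoidal category. No injectivity or exactness condition is needed. The recursion can be arbitrarily long, and without presentability cofree coalgebras need not exist.

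We then determine when one step is enough. In a Grothendieck category with enough flat objects, this is so for all operads iff the maps $[A,U]\otimes[B,V]\to[A\otimes B,U\otimes V]$ are monomorphisms. For flat modules or complexes over a Noetherian ring, it is so iff the ring has global dimension at most $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The two parts of this paper concern the recursion by which Anel \cite{Anel} constructs the cofree coalgebra $P^\vee(X)$ over an operad $P$. The first part proves its convergence for all locally presentable base categories. The second decides when it reduces to a single fiber product.

\paragraph{Convergence of the recursion}

Coalgebras over $P$ are the coalgebras over a lax comonad, whose first two terms are written $P^\wedge$ and $P^\wedge_2$. Building on \cite{Smith}, Anel defines a tower of functors $Q_n$ starting with $Q_0=P^\wedge$ and the fiber product
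$$\xymatrix{
Q_1(X)\ar[r]\ar[d]&P^\wedge P^\wedge(X)\ar[d]\\
P^\wedge(X)\ar[r]&P^\wedge_2(X).
}$$
He proves that $P^\vee=\lim_nQ_n$ under two assumptions on the base category $\cV$ \cite[2.7.5, 2.7.11]{Anel}:
\begin{itemize}
\item[(M)] all the maps $[A,U]\otimes[B,V]\to[A\otimes B,U\otimes V]$ are monomorphisms;
\item[(I)] the tensor product preserves countable decreasing intersections.
\end{itemize}
He leaves open whether the recursion is valid without them. The theorem is used in this form in \cite{LL,PRY}. The assumptions are strong: we shall see that modules over a ring satisfy (M) only if the ring is a finite product of fields. We remove both of them by continuing the tower through the ordinals.

\begin{thm*}[thm. \ref{main1}, cor. \ref{coroperad}]
Let $P$ be a colored operad in a locally presentable closed symmetric monoidal category. For every $X$, the tower $Q_\xi(X)$ is eventually constant, with value $P^\vee(X)$. This happens before the ordinal $(2^\kappa)^+$, where $\kappa$ is a bound on the size of the data, defined in section \ref{closing}.
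\end{thm*}

The transfinite stages are necessary: there is a finitely presented operad over a Noetherian ring for which no ordinal works for all $X$ (proposition \ref{long}). Some size condition on $\cV$ is also necessary. It is noted in \cite[\S2.3]{LL} that cofree coalgebras were not known to exist in every context, and proposition \ref{nocofree} gives a complete and cocomplete $\cV$ where they do not. Our theorem says nothing about non-presentable categories satisfying (M) and (I), for which \cite{Anel} remains the reference.

In the presentable case, the bare existence of $P^\vee$ is a known application of the adjoint functor theorem (see \cite{Barr,Porst} for comonoids). What is new here is that the recursion computes it. Other descriptions, for coassociative coalgebras, are proposed in \cite{Goto,GV}.

The closest convergence result is Worrell's \cite{Worrell}, \cite[thm. 4.1]{AMM}: the terminal sequence of an accessible endofunctor of a locally presentable category converges if the functor preserves monomorphisms. Tensor powers do not preserve them in general. Our method dispenses with this assumption in Worrell's theorem too (corollary \ref{terminal}). It uses chains of small objects, as in \cite{Barr,KMV}, together with a counting argument of the kind that defines Scott ranks.

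\paragraph{The fiber product formula}

The second theorem of \cite{Anel}, generalizing \cite{BL,Haz}, says that $P^\vee=Q_1$ for vector spaces and complexes over a field. We find the exact range of this formula in two settings.

\begin{thm*}[thm. \ref{main2}, thm. \ref{main3}]
\leavevmode
\begin{enumerate}
\item In a closed symmetric monoidal Grothendieck category with enough flat objects, $P^\vee=Q_1$ for all $P$ iff {\rm(M)} holds.
\item For modules or complexes over a Noetherian ring $k$, $P^\vee(X)=Q_1(X)$ for all $P$ and all degreewise flat $X$ iff $k$ has global dimension at most $2$.
\end{enumerate}
\end{thm*}

For example, the formula holds for every dg-operad over $\mathbb Z$ and every torsion-free complex. We also deduce that the finite dual of every algebra over a Noetherian ring is a coalgebra iff the global dimension is at most $2$ (corollary \ref{dual}). Sufficiency was known in dimension at most $1$ \cite{AGW,PS}.

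\paragraph{Conventions}

Ground rings are commutative, complexes are unbounded, and operads are symmetric and colored. We omit the object at which a natural transformation is evaluated, and write $*$ for horizontal composition. The transition maps of all towers are written $\chi$.

\section{The transfinite recursion}

\subsection{Lax comonads}\label{lax}

A \emph{lax comonad} on a category $\cC$ is a lax monoidal functor $n\mapsto T_n$ from $\Delta_+^{op}$ to the endofunctors of $\cC$, with $T_0=Id$ as unit \cite[\S2.6]{Anel}. Put $T=T_1$. Except in the last assertion of proposition \ref{exist}, we use only the maps
$$\e:T\to Id,\qquad \Delta:T\to T_2,\qquad m:TT\to T_2,\qquad d_0,d_1:T_2\to T$$
and the relations $d_0\Delta=d_1\Delta=1$, $d_0m=\e$, $d_1m=T(\e)$. We call the lax comonad \emph{accessible} if $T$ and $T_2$ are. A \emph{coalgebra} is a map $c:C\to TC$ with $\e c=1$ and $m\,T(c)\,c=\Delta c$.

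Let $P$ be an operad with set of colors $I$ in a complete and cocomplete closed symmetric monoidal category $\cV$. For $X\in\cV^I$ and a sequence of colors $\bx=x_1\dots x_n$, put $X^{\otimes\bx}=X^{x_1}\otimes\dots\otimes X^{x_n}$ and
$$N^{\bx}=\int_{\bz_1,\dots,\bz_n}\Big[\bigotimes_iP(\bz_i;x_i),\,X^{\otimes\bz_1\dots\bz_n}\Big].$$
The ends are over the groupoid of sequences of colors and permutations. Tensoring maps gives products $N^\bx\otimes N^\bz\to N^{\bx\bz}$. Composition in $P$ gives an action
$$N^\bx\otimes\bigotimes_iP(\bz_i;x_i)\longrightarrow N^{\bz_1\dots\bz_n},$$
which is associative, unital and compatible with the products. The lax comonad of $P$ on $\cV^I$ has
$$T(X)^y=P^\wedge(X)^y=N^y,\qquad T_2(X)^y=P^\wedge_2(X)^y=\int_\bx[P(\bx;y),N^\bx].$$
The action induces $\Delta$, and the products $N^{\otimes\bx}\to N^\bx$ induce $m$. Its coalgebras are the $P$-coalgebras \cite[\S\S2.3--2.6]{Anel}.

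The following existence statement is standard.

\begin{prop}\label{exist}
An accessible lax comonad $T$ on a locally presentable category has cofree coalgebras $\pi:RX\to X$. Its coalgebras are comonadic, and $R$ is its coreflection into comonads.
\end{prop}
\begin{proof}
The category of coalgebras is built from $\cC$ by an inserter and two equifiers of accessible functors, so it is accessible \cite[2.72, 2.76]{AR}. The forgetful functor creates colimits. It is therefore a cocontinuous functor between locally presentable categories, and has a right adjoint. It creates the equalizers of pairs having a split equalizer in $\cC$, so it is comonadic. Finally, for a comonad $G$, lax morphisms $G\to T$ correspond to functors over $\cC$ from $G$-coalgebras to $T$-coalgebras (a functor gives $GX\to TGX\to TX$). These correspond to comonad morphisms $G\to R$.
\end{proof}

\subsection{The tower}\label{tower}

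Until the end of section \ref{conv}, $T$ is as in proposition \ref{exist}. We define a tower of endofunctors $Q_\gamma$ indexed by the ordinals, with maps
$$\delta^\gamma_{\alpha,\beta}:Q_\gamma\to Q_\alpha Q_\beta\qquad(\alpha,\beta<\gamma)$$
compatible with the transition maps in all three indices. Put $Q_0=T$, and take limits at limit ordinals. Let $Q_{\gamma+1}\subset Q_\gamma\times Q_\gamma Q_\gamma$ be the equalizer on which the two projections $\chi$ and $\delta$ satisfy, for all $\beta<\gamma$,
\begin{align}
m(\chi*\chi)\delta&=\Delta\chi&&\text{in }T_2,\tag{a}\\
(\chi*\chi)\delta&=\delta^\gamma_{\beta,\beta}\,\chi&&\text{in }(Q_\beta)^2,\tag{b}\\
(\delta^\gamma_{\beta,\beta}*\chi)\delta&=(\chi*\delta^\gamma_{\beta,\beta})\delta&&\text{in }(Q_\beta)^3.\tag{c}
\end{align}
Equation (a) is imposed for $\gamma=0$ as well. The map $\delta^\gamma_{\alpha,\beta}$ is the composite $Q_\gamma\to Q_{\eta+1}\to Q_\eta Q_\eta\to Q_\alpha Q_\beta$, where $\alpha,\beta\le\eta<\gamma$. It is independent of $\eta$ by (b). For finite indices this is the tower of \cite[2.7.3]{Anel}. From (c) we get
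\begin{equation}\label{coass}
\delta^\eta_{\alpha,\beta}\,\delta^\gamma_{\eta,\zeta}=Q_\alpha(\delta^\eta_{\beta,\zeta})\,\delta^\gamma_{\alpha,\eta}\qquad(\alpha,\beta,\zeta<\eta<\gamma).
\end{equation}
We also write $\e$ for the composite $Q_\gamma\to T\to Id$.

We shall often compare two maps into $Q_\xi$ by induction on $\xi$. The induction hypothesis settles the limit stages, and the $\chi$-component at successor stages. So we only write out the case $\xi=0$ and the $\delta$-component.

\begin{lemma}\label{counit}
We have $\e\,\delta^\gamma_{\alpha,\beta}=\chi$ and $Q_\alpha(\e)\,\delta^\gamma_{\alpha,\beta}=\chi$.
\end{lemma}
\begin{proof}
For the first identity we may take $\alpha=0$, and we use induction on $\beta$. For $\beta=0$, apply $d_0$ to (a). For $\beta=\eta+1$, naturality and (\ref{coass}) give
$$\delta^\beta_{\eta,\eta}\,\e\,\delta^\gamma_{0,\beta}=\e\,T(\delta^\beta_{\eta,\eta})\,\delta^\gamma_{0,\beta}=\e\,\delta^\beta_{0,\eta}\,\delta^\gamma_{\beta,\eta}=\delta^\gamma_{\eta,\eta}.$$
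The second identity is symmetric, using $d_1$.
\end{proof}

A \emph{tower coalgebra} is a tower of objects $Y_\gamma$, indexed by the ordinals, with maps $c_Y:Y_\gamma\to TY_\beta$ for $\beta<\gamma$. These must be compatible with transitions and satisfy $\e c_Y=\chi$ and $m\,T(c_Y)\,c_Y=\Delta c_Y$ for all indices where the composites are defined. A coalgebra gives a constant tower coalgebra. By (a), (\ref{coass}) and lemma \ref{counit}, the objects $Q_\gamma X$ form a tower coalgebra with $c_Y=\delta^\gamma_{0,\beta}$.

\begin{lemma}\label{rho}
A tower coalgebra $Y$ has natural maps $\rho_\xi:Y_\gamma\to Q_\xi Y_\beta$, for $\gamma\ge\beta+2^\xi$ (ordinal power), compatible with transitions in $\gamma$, $\xi$ and $\beta$, such that $\rho_0=c_Y$ and $\delta\rho_{\xi+1}=Q_\xi(\rho_\xi)\rho_\xi$.
\end{lemma}
\begin{proof}
We use induction on $\xi$; limit stages are clear. A composite such as $Q_\xi(\rho_\xi)\rho_\xi$ does not depend on the intermediate index of $Y$, since compatibility lets us lower that index to its least possible value. The same holds for triple composites. For $\gamma\ge\beta+2^\xi+2^\xi$, consider the pair $(\rho_\xi,Q_\xi(\rho_\xi)\rho_\xi)$. It satisfies (a) because $Y$ is a tower coalgebra. At an index $\eta<\xi$, both sides of (b) are $Q_\eta(\rho_\eta)\rho_\eta$, and both sides of (c) are $Q_\eta Q_\eta(\rho_\eta)Q_\eta(\rho_\eta)\rho_\eta$. So the pair defines $\rho_{\xi+1}$.
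\end{proof}

For a coalgebra $C$ and a map $f:C\to X$, put $f_\xi=Q_\xi(f)\rho_\xi:C\to Q_\xi X$. For any coalgebra morphism $h$ into $C$ we have
\begin{equation}\label{can}
\e f_\xi=f,\qquad (fh)_\xi=f_\xi h,\qquad \delta^\gamma_{\xi,\eta}f_\gamma=(f_\eta)_\xi.
\end{equation}
In particular we have comparison maps
$$r_\xi=\pi_\xi:RX\longrightarrow Q_\xi X.$$
We say that the recursion \emph{stops at $\theta$} for $X$ if $r_\xi$ is invertible for all $\xi\ge\theta$.

A map $x:C\to Y_\gamma$ from a coalgebra to a term of a tower coalgebra is \emph{compatible} if $c_Yx=T(\chi x)c_C$ in $TY_\eta$ for all $\eta<\gamma$. The maps $f_\gamma$ are compatible by (\ref{can}). The converse holds one level down.

\begin{lemma}\label{unique}
If $x:C\to Q_\gamma X$ is compatible and $f=\e x$, then $\chi x=f_\xi$ in $Q_\xi X$ for all $\xi<\gamma$.
\end{lemma}
\begin{proof}
We use induction on $\xi$, for all $X$, $\gamma$ and $x$ at once. For $\xi=0$ we have $\chi x=T(\e)\delta^\gamma_{0,0}x=T(f)c_C$. Suppose $\xi+1<\gamma$, and put
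$$y=\delta^\gamma_{\xi+1,\xi}\,x:C\to Q_{\xi+1}(Q_\xi X).$$
This map is compatible, since for $\eta\le\xi$ equation (\ref{coass}) gives
$$\delta^{\xi+1}_{0,\eta}\,y=T(\delta^{\xi+1}_{\eta,\xi})\,\delta^\gamma_{0,\xi+1}\,x=T(\delta^\gamma_{\eta,\xi}\,x)\,c_C=T(\chi y)\,c_C.$$
Lemma \ref{counit} and the induction hypothesis for $x$ give $\e y=f_\xi$. The induction hypothesis for $y$ then gives $\delta^\gamma_{\xi,\xi}x=(f_\xi)_\xi=\delta f_{\xi+1}$.
\end{proof}

\subsection{The closing lemma}\label{closing}

This section produces genuine coalgebras from maps into sufficiently high terms of a tower coalgebra.

Fix an uncountable regular cardinal $\lambda$ such that $\cC$ is locally $\lambda$-presentable and $T$, $T_2$ preserve $\lambda$-filtered colimits. We call the $\lambda$-presentable objects \emph{small}, and choose a set $\cG$ of representatives for them. Small objects are stable under countable colimits. A coalgebra is called small if its underlying object is. The \emph{size} $|Z|$ of an object is the cardinality of $\coprod_{G\in\cG}\cC(G,Z)$.

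Fix an object $X$ and an infinite cardinal $\kappa$ with
$$\operatorname{card}\cG\le\kappa,\qquad |X|\le\kappa,\qquad |G|,\,|TG|\le\kappa\quad(G\in\cG).$$

We shall use the following fact. If $S\to Z$ is a map with $S$ small, then $Z$ is the $\lambda$-filtered colimit of the factorizations $S\to S'\to Z$ with $S'\in\cG$. Let $F$ preserve $\lambda$-filtered colimits. Then a map from a small object to $FZ$ lifts to some $FS'$, and two such lifts become equal on passing to a later factorization. We call this \emph{enlarging} $S'$.

\begin{lemma}\label{size}
We have $|Q_0X|\le\kappa$, and $|Q_\gamma X|\le2^\kappa$ for $\gamma<\kappa^+$.
\end{lemma}
\begin{proof}
By the fact above, $|TZ|\le\kappa\cdot|Z|$. So the objects of size at most $2^\kappa$ are stable under $T$. They are also stable under subobjects and under products of at most $\kappa$ factors. By induction they are stable under $Q_\gamma$ for $\gamma<\kappa^+$.
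\end{proof}

Let $Y$ be a tower coalgebra. A \emph{link} over $Y_\gamma$ is a pair of maps
$$c:S\to TS',\qquad x:S'\to Y_\gamma\qquad(S,S'\in\cG).$$
It is \emph{realized} at $\beta\ge\gamma$ if there are $s:S\to Y_{\beta+1}$ and $s':S'\to Y_\beta$ with $c_Ys=T(s')c$ and $\chi s'=x$. In that case $s'\e c=\chi s$. The link \emph{closes} if there are a small coalgebra $C$, a map $g:S'\to C$ and a compatible map $x_C:C\to Y_\gamma$ with
$$c_C\,g\,\e c=T(g)\,c,\qquad x_C\,g=x.$$

\begin{lemma}\label{close}
Let $\nu\ge\kappa$ be a cardinal with $\gamma<\nu^+$ and $|Y_\gamma|\le\nu$. There is an ordinal $\beta$, with $\gamma\le\beta<\nu^+$, such that every link over $Y_\gamma$ realized at $\beta$ closes.
\end{lemma}
\begin{proof}
There are at most $\nu$ links, and the set $E_\beta$ of those realized at $\beta$ decreases with $\beta$. Hence $E_\beta=E_{\beta+1}$ for some $\beta<\nu^+$.

Let $(c_0:S_0\to TS_1,\,x_1)$ belong to $E_\beta$, and put $i_0=\e c_0$. Choose a realization at $\beta+1$, say $s_0:S_0\to Y_{\beta+2}$ and $s_1:S_1\to Y_{\beta+1}$. Factor $\chi s_1$ as
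$$S_1\xrightarrow{\,i_1\,}S_2\xrightarrow{\,s_2\,}Y_\beta\qquad(S_2\in\cG)$$
in such a way that $c_Ys_1=T(s_2)c_1$ for some $c_1:S_1\to TS_2$. Consider the equations
\begin{equation}\label{chain}
\e c_1=i_1,\qquad c_1i_0=T(i_1)c_0,\qquad m\,T(c_1)c_0=\Delta\,T(i_1)c_0.
\end{equation}
Compose them with $s_2$, $T(s_2)$ and $T_2(s_2)$ respectively. Both sides then become $\chi s_1$ in the first equation, $c_Ys_0$ in the second, and $\Delta c_Ys_0$ in the third. So (\ref{chain}) holds after enlarging $S_2$. Put $x_2=\chi s_2$. Then $x_2i_1=x_1$, and $(c_1,x_2)$ again belongs to $E_\beta$.

Iterating, we obtain links $(c_n,x_{n+1})$ in $E_\beta$, each related to the next as in (\ref{chain}). The colimit $C$ of the maps $i_n:S_n\to S_{n+1}$ is small. Let $g_n:S_n\to C$ be the canonical maps. By the second equation of (\ref{chain}), the formula $c_Cg_n=T(g_{n+1})c_n$ defines a map $c_C:C\to TC$. It is counital by the first equation and coassociative by the third.

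The $x_n$ define $x_C:C\to Y_\gamma$. For $n\ge1$ and $\eta<\gamma$, a realization of $(c_n,x_{n+1})$ shows that
$$c_Yx_n=c_Yx_{n+1}i_n=T(\chi x_{n+1})c_n\quad\text{in }TY_\eta.$$
So $x_C$ is compatible, and $g=g_1$ closes the given link.
\end{proof}

Take for $S$ the initial object. We obtain that for every map $G\to Y_\beta$ with $G$ small, the composite $G\to Y_\gamma$ factors through a compatible map out of a small coalgebra. For a constant tower and $\gamma=1$, this gives a well-known fact.

\begin{cor}\label{smallcoalg}
Any map from a small object to a coalgebra factors through a coalgebra morphism with small source.
\end{cor}

\subsection{The convergence theorem}\label{conv}

\begin{thm}\label{main1}
For every accessible lax comonad on a locally presentable category and every object $X$, the recursion stops at some $\theta<(2^\kappa)^+$.
\end{thm}
\begin{proof}
\emph{Step 1. There is $\alpha<\kappa^+$ such that $F(r_\alpha)$ is a monomorphism for every endofunctor $F$ preserving $\lambda$-filtered colimits.}

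Let $\alpha$ be given by lemma \ref{close} for the tower $Q_\bullet X$, with $\gamma=0$ and $\nu=\kappa$. Let $a,b:G\to FRX$ be maps with $G$ small and $F(r_\alpha)a=F(r_\alpha)b$. By corollary \ref{smallcoalg}, we can write $a=F(h)a'$ and $b=F(h)b'$ for a coalgebra morphism $h:B\to RX$ with $B\in\cG$. Factor $r_\alpha h=s'j$, with $j:B\to S'$ and $S'\in\cG$, so that $F(j)a'=F(j)b'$.

The link $(T(j)c_B,\chi s')$ is realized at $\alpha$ by $r_{\alpha+1}h$ and $s'$. Close it by $(C,g,x_C)$. Then $gj:B\to C$ is a coalgebra morphism, and $\e x_Cgj=\pi h$. Let $h':C\to RX$ be the morphism induced by $\e x_C$. Cofreeness gives $h=h'gj$. Thus $h$ factors through $j$, and $a=b$.

\medskip
\emph{Step 2. There are $\beta$, with $\alpha+2\le\beta<(2^\kappa)^+$, and $p:Q_\beta X\to RX$ such that $r_{\alpha+1}p=\chi$.}

Let $\beta$ be given by lemma \ref{close} with $\gamma=\alpha+2$ and $\nu=2^\kappa$, as lemma \ref{size} allows. For any $G\to Q_\beta X$ with $G$ small, the composite to $Q_{\alpha+2}X$ factors through a compatible map. By lemma \ref{unique}, the composite to $Q_{\alpha+1}X$ factors through some $f_{\alpha+1}$, hence through $r_{\alpha+1}$ by (\ref{can}). Now $r_{\alpha+1}$ is a monomorphism because $r_\alpha$ is. So these factorizations are unique, and they glue to $p$.

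For $\gamma\ge\beta$ put $p_\gamma=p\chi:Q_\gamma X\to RX$. We have $\pi p=\e$, and $p_\gamma r_\gamma=1$ since $r_{\alpha+1}$ is a monomorphism.

\medskip
\emph{Step 3. For $\gamma>\beta+\xi$ we have}
\begin{equation}\label{prop}
Q_\xi(p)\,\delta^\gamma_{\xi,\beta}=\rho_\xi\,p_\gamma:Q_\gamma X\to Q_\xi RX.
\end{equation}

For $\xi=0$, compose with the monomorphism $T(r_\alpha)$. The left side gives $\delta^\gamma_{0,\alpha}$. The right side gives $\delta^{\alpha+1}_{0,\alpha}r_{\alpha+1}p_\gamma$, which is the same map. To pass from $\xi$ to $\xi+1$, let $\gamma>\eta=\beta+\xi+1$. Using (\ref{coass}), and then the induction hypothesis twice, the $\delta$-component of the left side is
\begin{align*}
Q_\xi Q_\xi(p)\,\delta^\eta_{\xi,\xi}\,\delta^\gamma_{\eta,\beta}
&=Q_\xi\big(Q_\xi(p)\,\delta^\eta_{\xi,\beta}\big)\,\delta^\gamma_{\xi,\eta}\\
&=Q_\xi(\rho_\xi)\,Q_\xi(p)\,\delta^\gamma_{\xi,\beta}
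=Q_\xi(\rho_\xi)\,\rho_\xi\,p_\gamma=\delta\rho_{\xi+1}p_\gamma.
\end{align*}

\medskip
\emph{Step 4. The recursion stops at $\theta=\beta\cdot\omega$.}

For $\gamma\ge\theta$ we have $\beta+\gamma=\gamma$. We show $r_\gamma p_\gamma=1$ by induction on $\gamma\ge\theta$. Suppose that $\gamma$ is a limit, as $\theta$ is. Every $\xi<\gamma$ satisfies $\beta+\xi<\gamma$, and composing (\ref{prop}) with $Q_\xi(\pi)$ gives $\chi=r_\xi p_\gamma$ in $Q_\xi X$. Hence $r_\gamma p_\gamma=1$. Suppose that $\gamma=\xi+1$ with $\xi\ge\theta$. Then $\gamma>\beta+\xi$, so
$$\delta r_\gamma p_\gamma=Q_\xi(r_\xi)\rho_\xi p_\gamma=Q_\xi(r_\xi p)\,\delta^\gamma_{\xi,\beta}=Q_\xi(r_\xi p_\xi)\,\delta=\delta.$$
Also $\chi r_\gamma p_\gamma=r_\xi p_\xi\chi=\chi$. Hence $r_\gamma p_\gamma=1$.
\end{proof}

\begin{cor}\label{coroperad}
Let $P$ be an operad in a locally presentable closed symmetric monoidal category. For every $X$ there is $\theta<(2^\kappa)^+$ such that $P^\vee(X)=Q_\xi(X)$ for all $\xi\ge\theta$.
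\end{cor}
\begin{proof}
The functors $X\mapsto X^{\otimes\bx}$ preserve filtered colimits. The right adjoints $[A,-]$ are accessible, and so are small limits of accessible functors. Hence $P^\wedge$ and $P^\wedge_2$ are accessible.
\end{proof}

The \emph{terminal sequence} of an endofunctor $F$ is defined by $V_0=1$, $V_{\xi+1}=FV_\xi$, and limits at limit ordinals.

\begin{cor}\label{terminal}
The terminal sequence of any accessible endofunctor $F$ of a locally presentable category converges to the terminal $F$-coalgebra.
\end{cor}
\begin{proof}
Put $T=Id\times F$ and $T_2=T\times T$, with $\Delta$ the diagonal and $m=(\e,T(\e))$. The coalgebras are the $F$-coalgebras, and the transitions $V_\gamma\to V_\beta\times V_{\beta+1}$ make $V$ a tower coalgebra. Let $u:R\to FR$ be the terminal coalgebra, with its canonical cone $r_{\xi+1}=F(r_\xi)u$. By induction, the canonical map from a coalgebra to $V_\gamma$ is the only compatible one. The bounds of lemma \ref{size} hold for $V$ by the same proof.

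Steps 1 and 2 therefore apply with $X=1$. They give $p:V_\beta\to R$ with $r_{\alpha+1}p=\chi$ and $pr_\beta=1$. Composing with the monomorphism $F(r_\alpha)$ shows that $F(p)=up\chi$. By induction on $\xi$, the transition $V_{\beta+\xi}\to V_\xi$ then equals $r_\xi p\chi$. For $\xi\ge\beta\cdot\omega$ this transition is the identity, so $r_\xi$ is invertible.
\end{proof}

\subsection{Two counterexamples}

\begin{prop}\label{long}
Let $\ell$ be a prime and $k=\mathbb Z[y]/(\ell y)$. There is a finitely presented operad $P$ in $k$-modules such that, for every ordinal $\xi$, the map $r_\xi:P^\vee(X)\to Q_\xi(X)$ fails to be surjective for some $X$.
\end{prop}
\begin{proof}
We present $P$ through its coalgebras. These are triples of modules $(C,E,H)$ with operations
$$d:C\to C\otimes E,\qquad e:E\to k,\qquad q:E\to H,\qquad \iota:H\to k$$
subject to
$$(1\otimes e)d=1,\qquad \ell\iota=0,\qquad \iota q=ye,\qquad (1\otimes q)d=0.$$
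The annihilator of $\ell$ in $k$ is $yk\simeq k/\ell$. So $\iota$ factors through a map $\bar\iota:H\to k/\ell$, and $\bar\iota q$ is $e$ modulo $\ell$. The projection $C\to C/\ell C$ is then $(1\otimes\bar\iota q)d=0$. Thus $C=\ell C$ in every coalgebra.

For an abelian group $M$, put $M_0=M$ and $M_{\beta+1}=\ell M_\beta$, and take intersections at limits. For $\gamma=2^\xi$, there is an abelian $\ell$-group $M$ with no nonzero divisible subgroup, with $M_\gamma\neq0$, and of cardinality at most $\operatorname{card}\gamma+\aleph_0$. One may take a generalized Pr\"ufer group \cite[ch.~XII]{Fuchs}. Let $y$ act on $M$ by zero, and put
$$Y_\beta=(M_\beta,k,k/\ell),\qquad X=Y_0.$$
The image in $M$ of $\pi:P^\vee(X)\to X$ is divisible, hence zero.

Let $\tilde P$ be the operad obtained by omitting the last relation. The $Y_\beta$ form a tower of $\tilde P$-coalgebras, with $d(a)=a\otimes1$, $e=1$, $q(1)=1$ and $\iota(1)=y$. Any composite operation containing $(1\otimes q)d$ starts from the first color. On $Y_\beta$ it factors through a module killed by $\ell$, so it vanishes on $M_{\beta+1}$. Hence $Y_{\beta'}\to\tilde P^\wedge(Y_\beta)$ takes values in $P^\wedge(Y_\beta)$ for $\beta'>\beta$. Since $P^\wedge_2\to\tilde P^\wedge_2$ is injective, $Y$ is a tower coalgebra for $P^\wedge$.

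Take $0\ne a\in M_\gamma$. Lemma \ref{rho} gives $\rho_\xi(a)\in Q_\xi(X)$ with $\e\rho_\xi(a)=a$. As $\e r_\xi=\pi$, this element is not in the image of $r_\xi$.
\end{proof}

\begin{rem}
In particular, the formula $P^\vee=\lim_{n<\omega}Q_n$ is false in general. In this example we may take $\lambda=\aleph_1$, any $\kappa=\kappa^{\aleph_0}$ and any $\xi<\kappa^+$. So the bound $(2^\kappa)^+$ cannot be lowered below $\kappa^+$. We have not determined the best bound between the two.
\end{rem}

\begin{prop}\label{nocofree}
There is a locally small, complete and cocomplete closed symmetric monoidal category in which some object has no cofree coassociative coalgebra.
\end{prop}
\begin{proof}
Take the ordered class $a_0<a_1<\dots<b_1<b_0$, with elements $a_\alpha$ and $b_\alpha$ for all ordinals $\alpha$. Every set of elements has a supremum and an infimum. Writing $\#$ for the natural sum of ordinals, put
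$$a_\alpha\otimes a_\beta=a_{\min(\alpha,\beta)},\qquad a_\alpha\otimes b_\beta=a_\alpha,\qquad b_\alpha\otimes b_\beta=b_{\alpha\#\beta}.$$
This defines a symmetric monoidal structure with unit $b_0$. It is closed: $[x,z]=b_0$ if $x\le z$; $[x,a_\beta]=a_\beta$ if $x>a_\beta$; and $[b_\alpha,b_\beta]=b_\gamma$ for the least $\gamma$ with $\alpha\#\gamma\ge\beta$. The coalgebras are the $x$ with $x\le x\otimes x$, namely $b_0$ and the $a_\alpha$. Among those below $b_1$, none is greatest.
\end{proof}

\section{The fiber product formula}

In this section $\cV$ is a closed symmetric monoidal Grothendieck abelian category. An object $W$ is \emph{flat} if $W\otimes-$ is exact. We keep the notations $T=P^\wedge$ and $N^\bx$ of section \ref{lax}.

\subsection{A criterion}

Let $\cF$ be a class of objects of $\cV$. We call an object \emph{torsion-free} if it embeds in an object of $\cF$. We call a monomorphism \emph{saturated} if its cokernel is torsion-free.

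\begin{hypo}\label{hypo}
\leavevmode
\begin{enumerate}
\item The objects of $\cF$ are flat. The class $\cF$ contains $\un$ and is stable under $\otimes$, limits, and $[A,-]$ for all $A\in\cV$.
\item Torsion-free objects are stable under extensions.
\item For $W,U_j\in\cF$ and $A_j\in\cV$, the map
\begin{equation}\label{comp}
W\otimes\prod_j[A_j,U_j]\longrightarrow\prod_j[A_j,W\otimes U_j]
\end{equation}
is a saturated monomorphism.
\end{enumerate}
\end{hypo}

Under this hypothesis, saturated monomorphisms are stable under composition and under tensoring with objects of $\cF$. By flatness of $W$, the map (\ref{comp}) is still a monomorphism when the $U_j$ are only torsion-free. We shall also use the following observation.
\begin{itemize}
\item[(K)] Let $(v_0,v_1)$ be a morphism from an arrow $\Pi_0\to\Pi_1$ to an arrow $\Pi_0'\to\Pi_1'$. If $v_0$ is a saturated monomorphism and $v_1$ is a monomorphism, the induced map of kernels is a saturated monomorphism.
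\end{itemize}
Indeed, its cokernel embeds in that of $v_0$.

\begin{lemma}\label{sat}
Assume hypothesis \ref{hypo} and let $X\in\cF^I$. Then $N^\bx\in\cF$, and the maps $N^\bx\otimes N^\bz\to N^{\bx\bz}$ and $N^{\otimes\bx}\to N^\bx$ are saturated monomorphisms.
\end{lemma}
\begin{proof}
Write $N^\bx=L(U)$ and $N^\bz=L'(U')$, where $U$, $U'$ are diagrams in $\cF$ and $L$, $L'$ are functors of the form $\int[A,-]$. These objects lie in $\cF$ by (1). Their product factors as
$$L(U)\otimes L'(U')\to L\big(U\otimes L'(U')\big)\to LL'(U\otimes U').$$
An end is the kernel of a map between two products, so the first map is a saturated monomorphism by (3) and (K). The second is the image under $L$ of a diagram of such maps. The functor $L$ is left exact and sends torsion-free diagrams to torsion-free objects, so it preserves saturated monomorphisms. This settles the binary products, and the last assertion follows by induction on the length of $\bx$.
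\end{proof}

The next proof rests on the idea of \cite{BL,Haz,Anel} that translates of representative elements are representative. Flatness takes the place of the dimension arguments used there.

\begin{prop}\label{criterion}
Under hypothesis \ref{hypo}, the recursion stops at $1$ for every operad $P$ in $\cV$ and every $X\in\cF^I$.
\end{prop}
\begin{proof}
Put $Q=Q_1X$. By lemma \ref{sat}, $m$ is a monomorphism at $X$, and
$$Q^y=\ker\Big(N^y\to\prod_\bz[P(\bz;y),N^\bz/N^{\otimes\bz}]\Big).$$
So $Q^y$ is the kernel of a map $N^y\to Z^y$ with $Z^y\in\cF$, and $Q^y\in\cF$. The action on $N$ restricts to maps $a:Q^y\otimes P(\bx;y)\to N^{\otimes\bx}$. We claim that they factor through $Q^{\otimes\bx}$.

Fix $i$ and put $W=\bigotimes_{j\ne i}N^{x_j}$. Since $W$ is flat and (\ref{comp}) is a monomorphism for torsion-free $U_j$,
$$W\otimes Q^{x_i}=\ker\Big(W\otimes N^{x_i}\to\prod_\bz[P(\bz;x_i),W\otimes(N^\bz/N^{\otimes\bz})]\Big).$$
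Consider the composite of $a$ with the action on the $i$-th factor,
$$Q^y\otimes P(\bx;y)\otimes P(\bz;x_i)\longrightarrow W\otimes N^\bz.$$
Let $\overline w$ be $\bx$ with $x_i$ replaced by $\bz$. Followed by the monomorphism $W\otimes N^\bz\to N^{\overline w}$, this map is the action of the composite operation on $Q^y$. It therefore factors through $N^{\otimes\overline w}=W\otimes N^{\otimes\bz}$. Hence $a$ factors through $W\otimes Q^{x_i}$.

For any $U\subset W$ in $\cF$, we have
$$(U\otimes N^{x_i})\cap(W\otimes Q^{x_i})=U\otimes Q^{x_i},$$
because $U$ is flat and $U\otimes Z^{x_i}\to W\otimes Z^{x_i}$ is a monomorphism. Applying this for $i=1,\dots,n$ in turn, with $U=\bigotimes_{j<i}Q^{x_j}\otimes\bigotimes_{j>i}N^{x_j}$, proves the claim.

We obtain $c:Q\to TQ$ with $T(\chi)c=\delta$. The coalgebra axioms can be checked after composing with the monomorphisms $Q^{\otimes\bx}\to N^\bx$. There they are the associativity and unitality of the action.

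Let $C$ be any coalgebra and $f:C\to X$ a map. By (\ref{can}), $T(\chi)cf_1=T(\chi)T(f_1)c_C$. As $T(\chi)$ is a monomorphism, $f_1$ is a coalgebra morphism. Any coalgebra morphism $h:C\to Q$ with $\e h=f$ satisfies $\chi h=T(\e)\delta h=T(f)c_C$, so $h=f_1$. Thus $Q$ is cofree and $r_1$ is invertible.

Finally, suppose that $\xi\ge1$ and that $r_\xi$ is invertible on all of $\cF^I$. Then $Q_\xi Q_\xi X\simeq Q_1Q\to TQ\to TTX$ is a monomorphism. By (b) with $\beta=0$, so is $\chi:Q_{\xi+1}X\to Q_\xi X$. Since $\chi r_{\xi+1}=r_\xi$ is invertible, $r_{\xi+1}$ is invertible. Limit stages are clear.
\end{proof}

\subsection{Arbitrary cogenerators}

\begin{thm}\label{main2}
Suppose that every object of $\cV$ is a quotient of a flat object. The following are equivalent:
\begin{enumerate}
\item $\cV$ satisfies {\rm(M)};
\item the recursion stops at $1$ for all $P$ and all $X$;
\item $r_1:P^\vee\to Q_1$ is invertible for all $P$.
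\end{enumerate}
\end{thm}
\begin{proof}
Condition (M) is equivalent to its special case $B=\un$, because the map in (M) factors through $[A,U\otimes[B,V]]$.

$(1)\Rightarrow(2)$. We check hypothesis \ref{hypo} for $\cF=\cV$. The object $\prod_j[A_j,U_j]$ is naturally a retract of $[\bigoplus_jA_j,\bigoplus_jU_j]$, so (\ref{comp}) is a monomorphism. It remains to show that every object $V$ is flat.

Let $W\subset U$. Choose an epimorphism $V'\to V$ with $V'$ flat, and an embedding $W\otimes V\subset E$ with $E$ injective. Consider
$$W\otimes V\longrightarrow[V,E]\otimes V\longrightarrow[V',E]\otimes V.$$
The first map is a monomorphism, since its composite with evaluation is one. The second is a monomorphism, since $[V,E]\otimes V\to[V,E\otimes V]\to[V',E\otimes V]$ is one and factors through it. The object $[V',E]$ is injective, so $W\to[V',E]$ extends to $U$. The displayed composite therefore factors through $U\otimes V$, and $W\otimes V\to U\otimes V$ is a monomorphism.

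$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Given $A$, $U$, $V$, let $P$ be the free operad with colors $a,b,u,v,w$ whose coalgebras consist of maps
$$C^a\otimes A\to C^u,\qquad C^v\to C^w,\qquad C^b\to C^a\otimes C^v.$$
Put $X^u=U$ and $X^w=V$, and let the other components be zero. Put $Z=[A,U]\otimes V$ and $H=[A,U\otimes V]$. Directly from the universal property, the cofree coalgebra has components $[A,U],Z,U,V,V$.

Up to permutation, $P(\bx;b)$ is $\un$ for $\bx=b,\,av,\,aw$, is $A$ for $\bx=uv,\,uw$, and is zero otherwise. Hence
$$T(X)^b=H,\qquad T_2(X)^b=H^5,\qquad TT(X)^b=H\times Z\times Z\times H\times H,$$
and $\Delta$ is the diagonal. So $r_1$ is, in color $b$, the diagonal $Z\to Z\times_HZ$. It is invertible only if $Z\to H$ is a monomorphism.
\end{proof}

\begin{cor}
For modules over a ring $k$, these conditions hold iff $k$ is a finite product of fields.
\end{cor}
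\begin{proof}
Finite products of fields satisfy (M). Conversely, assume (M) and let $J$ be an ideal. The map $k^J\otimes k/J\to(k/J)^J$ is injective, so the family $(j)_{j\in J}$ lies in $J\cdot k^J$. Hence $J$ is finitely generated. The module $k/J$ is flat by the previous proof, so it is projective. Thus $k$ is semisimple.
\end{proof}

\subsection{Flat cogenerators}

\begin{thm}\label{main3}
Let $\cV$ be the category of modules, or of complexes, over a Noetherian ring $k$.
\begin{enumerate}
\item If $k$ has global dimension at most $2$, the recursion stops at $1$ for every operad $P$ and every degreewise flat $X$.
\item Otherwise, there is a one-colored operad, whose components are free modules, such that $r_1:P^\vee(0)\to Q_1(0)$ is not surjective.
\end{enumerate}
\end{thm}
\begin{proof}
We use two classical facts about Noetherian rings. Products of flat modules are flat. Moreover, for any module $W$ and flat modules $U_j$,
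\begin{equation}\label{good}
W\otimes\prod_jU_j\longrightarrow\prod_j(W\otimes U_j)\quad\text{is injective}
\end{equation}
(see \cite{Goodearl}). Indeed, this map is bijective for finitely generated $W$, and both sides preserve inclusions in $W$. The same holds for graded modules, since a sum of products embeds in the product of the sums.

(1) The ring is regular, hence a finite product of domains, and we may assume that it is a domain. Let $\cF$ be the class of degreewise flat objects. Then ``torsion-free'' has its usual meaning, which gives condition (2) of hypothesis \ref{hypo}. Kernels of maps between flat modules are flat, by the bound on the dimension. As a graded module, $[A,U]$ is the kernel of a map between products of shifts of $U$, naturally in $U$. This gives condition (1).

By (K), it also reduces condition (3) to showing that the injection $\varphi$ of (\ref{good}) is saturated when $W$ is flat. Suppose $\varphi(u)=sv$ with $0\ne s\in k$. Applying (\ref{good}) to $W/sW$ gives $u=su'$. The target of $\varphi$ is torsion-free, so $v=\varphi(u')$. Proposition \ref{criterion} now applies.

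(2) Some finitely generated module has projective dimension greater than $2$. So there is a map $F_1\to G_1$ of finite free modules whose kernel $K_1$ is not projective. Choose a finite presentation $G_0\to F_0\to K_1\to0$, so that the dual $K_1^\star$ is the kernel of $F_0^\star\to G_0^\star$. Let $\phi:F\to G$ be the direct sum of $F_1\to G_1$ and $F_0^\star\to G_0^\star$, and let $K$ be its kernel.

The composite $F_0\to K_1\to F_1$ is an element $\tau\in F_1\otimes F_0^\star\subset F\otimes F$, and
$$(\phi\otimes1)\tau=0,\qquad(1\otimes\phi)\tau=0.$$
However, $\tau$ is not in the image of $K\otimes K$. Otherwise the identity of $K_1$ would come from $K_1\otimes K_1^\star$, and $K_1$ would be projective.

Consider the free module
$$J=(G^\star)^{(\mathbb N)}\oplus k^{(\mathbb N)}\oplus F^\star\oplus kz.$$
Write $g_i$ for the $i$-th copy of $g\in G^\star$, and $e_j$ for the basis of $k^{(\mathbb N)}$. Define
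$$g_i\cdot e_i=g\phi\in F^\star,\qquad u\cdot v=(u\otimes v)(\tau)\,z\quad(u,v\in F^\star),$$
and let all other products be zero. By the two equations for $\tau$, all triple products vanish. So $A=k\oplus J$ is a unital associative algebra.

Let $P_A$ be the operad of unital associative algebras under $A$. Its operations are spanned by the words $a_0x_{\sigma(1)}a_1\cdots x_{\sigma(n)}a_n$, and $P_A(n)=A^{\otimes(n+1)}\otimes k[S_n]$. For $X=0$ we have $T(X)=A^\star$, and the products are the maps $(A^\star)^{\otimes n}\to(A^{\otimes n})^\star$. They are injective by (\ref{good}). So $Q_1(0)$ consists of the $f\in A^\star$ such that every form $f(a_0x_1a_1\cdots x_na_n)$ lies in $(A^\star)^{\otimes n}$.

Let $f$ be the coefficient of $z$. Its value on a product depends only on the components of the factors in the finite free summand $k\oplus F^\star\oplus kz$. Hence $f\in Q_1(0)$.

Put $C=P_A^\vee(0)$ and $\psi=r_0:C\to A^\star$. In Sweedler's notation,
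\begin{equation}\label{meas}
\psi(c)(ab)=\sum\psi(c')(a)\,\psi(c'')(b).
\end{equation}
Let $\bar c\in F$ be the restriction of $\psi(c)$ to $F^\star$. For $g\in G^\star$, the infinite matrix $\psi(c)(g_ie_j)$ is $g\phi(\bar c)$ times the identity. By (\ref{meas}), its rows lie in a finitely generated submodule of $k^{\mathbb N}$. As $k$ is Noetherian, this forces $g\phi(\bar c)=0$. Thus $\bar c\in K$ for every $c$. If we had $\psi(c)=f$, restricting (\ref{meas}) to $F^\star\times F^\star$ would give $\tau=\sum\overline{c'}\otimes\overline{c''}$, which is impossible. So $f$ is not in the image of $r_1$.
\end{proof}

The \emph{finite dual} $A^\circ$ of a $k$-algebra $A$ is the module of linear forms vanishing on a two-sided ideal whose quotient is a finitely generated $k$-module.

\begin{cor}\label{dual}
Let $k$ be Noetherian. The finite dual of every $k$-algebra has a coalgebra structure dual to the product iff $k$ has global dimension at most $2$.
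\end{cor}
\begin{proof}
Form $P_A$ and $Q_1(0)$ as above. In dimension at most $2$, the description of $Q_1(0)$ remains valid for every algebra $A$, by lemma \ref{sat}.

For $f\in Q_1(0)$, write $f(aa'a'')=\sum_{i=1}^nu_i(a)v_i(a')w_i(a'')$. The ideal $\{a':f(Aa'A)=0\}$ contains the kernel of $(v_i):A\to k^n$. So its quotient is finitely generated, and $Q_1(0)\subset A^\circ$.

Suppose that the dimension is at most $2$. The dual of a finitely generated module $M$ is then projective, so $(M^{\otimes n})^\star=(M^\star)^{\otimes n}$. This gives the opposite inclusion, and $A^\circ=P_A^\vee(0)$ is a coalgebra.

Otherwise, take the algebra $A$ and the form $f\in A^\circ$ of the previous proof. Its last paragraph shows that no map $\psi$ satisfying (\ref{meas}) has $f$ in its image. So $A^\circ$ has no comultiplication dual to the product.
\end{proof}

\end{document}
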